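# Irreducible characters of unitriangular groups and their limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible characters of the upper unitriangular group over a finite field are regarded as unclassifiable, and their asymptotic theory has mostly been developed for supercharacters instead. We classify the extreme characters of the infinite unitriangular group for every countable ordering of the rows and columns. They are indexed by infinite set partitions, decorated with characters of finite groups attached to the crossings of finite length. We show that they correspond bijectively to the prime ideals of the group algebra, and that normalized irreducible characters converge along every path of the branching graph. For a dense ordering the decorations disappear: every extreme character is a supercharacter, given by a product formula.

## 1 Introduction

Fix a field $\mathbb K$ with $q$ elements, and let $U_n$ be the group of $n\times n$ upper unitriangular matrices over $\mathbb K$. No description of the irreducible characters of $U_n$ is expected; see Diaconis and Malliaris [DM] for a discussion. Even counting them is difficult [PS], and the orbit method does not give their values in general [M2]. The standard remedy, due to André [A] and Yan [Y] and axiomatized by Diaconis and Isaacs [DI], is to group them into supercharacters. These are indexed by set partitions with labelled arcs.

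The asymptotic theory of the symmetric groups has two foundations. One is the limit shape of the Plancherel measure. The other is Thoma's classification [T] of the extreme characters of $S_\infty$, which Vershik and Kerov [VK] identified with the limits of normalized irreducible characters. The classification describes all growth processes compatible with the branching rule, the Plancherel process being one of them. Skudlarek [S] proved the corresponding theorem for $\mathrm{GL}_\infty(\mathbb K)$.

For unitriangular groups, both questions have been studied through supercharacters. De Stavola [DS] defined the superplancherel measure and its growth process, and found its limit shape. André, Gomes and Lochon [AGL] determined the indecomposable supercharacters of $\bigcup_nU_n$. To our knowledge, the characters themselves have not been classified for any infinite unitriangular group.

In this paper we classify them. The limit of a tower of unitriangular groups depends on where the new rows and columns are inserted. We therefore take any countable totally ordered set $\Lambda$, and consider the group $U(\Lambda)$ of unitriangular $\Lambda\times\Lambda$ matrices with finitely many nonzero entries off the diagonal. For $\Lambda=\mathbb N$ this is the usual tower, and for $\Lambda=\mathbb Q$ it is McLain's group [Mc].

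The parameters are defined in Section 3, and can be summarized as follows.

- A *set partition* $\pi$ of $\Lambda$ is essentially a family of intervals, called arcs, which need not have endpoints.
- A crossing of two arcs is *short* if the arcs share finitely many points. The short crossings define a group $C_\pi$, which is a union of finite normal subgroups.
- A *decoration* $\tau$ of $\pi$ is a compatible choice of orbits of irreducible characters of these finite groups.

To $\pi$ we attach two explicit random linear forms $f$ and $\Gamma$. With $\psi$ a fixed nontrivial additive character of $\mathbb K$, we set

$$\Phi_{\pi,\tau}(1+X)=\sum_Y\tau(1+Y)\;\mathbb E\,\psi\big(f(X)-\Gamma(Y)\big).\tag{1}$$

Here $Y$ runs over the matrices supported on the short crossings, and only finitely many terms are nonzero. Our main result is the following.

**Theorem 1.1.** *For every countable totally ordered set $\Lambda$, the map $(\pi,\tau)\mapsto\Phi_{\pi,\tau}$ is a bijection from the decorated set partitions of $\Lambda$ onto the extreme characters of $U(\Lambda)$.*

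The proof also gives two statements that are false for $S_\infty$.

**Theorem 1.2.** *Let $\Lambda$ be a countable totally ordered set.*

1. *Taking kernels is a bijection from the extreme characters of $U(\Lambda)$ onto the prime ideals of $\mathbb C[U(\Lambda)]$.*
2. *Along every path of the branching graph, the normalized irreducible characters converge pointwise to an extreme character.*

The first part is an analogue of Howe's theorem [H] for finitely generated torsion-free nilpotent groups. Primitive ideals for locally nilpotent Lie algebras in characteristic zero were studied by Ignatyev and Petukhov [IP].

For $\Lambda=\mathbb N$, Theorem 1.1 determines the boundary of the graph on which the Plancherel growth process runs. In this case it reduces the classification to characters of finite groups, which we do not classify. Such an ingredient is unavoidable, because every $U_n$ is a quotient of $U(\mathbb N)$. For a dense order nothing of the kind is needed, and the answer is completely explicit.

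**Corollary 1.3.** *All normalized characters of $U(\Lambda)$ are constant on superclasses if and only if $\Lambda$ contains no elements $h<k<j<l$ with $k,j$ consecutive. In that case, for example when $\Lambda=\mathbb Q$, the extreme characters are indexed by the set partitions of $\Lambda$ alone, and are given by the product formula (5).*

This phenomenon has a quantitative form for finite groups, uniform in $n$ and in the character.

**Theorem 1.4.** *Let $\chi$ be an irreducible constituent of a supercharacter $\chi^\pi$ of $U_n$. Let $g$ lie in the superclass of a set partition $\sigma$ with $m$ arcs. Suppose that, whenever an arc of $\sigma$ ends at $j$ and another starts at $k>j$, at least $L$ integers between $j$ and $k$ are not starting points of arcs of $\sigma$. Then*

$$\left|\frac{\chi(g)}{\chi(1)}-\frac{\chi^\pi(g)}{\chi^\pi(1)}\right|\le 2m^2q^{-L}.$$

Our starting point is Marberg's parametrization [M1] of the constituents of a supercharacter by characters of a crossing algebra group. We realize it by two commuting actions on a space of functions on matrices, in the spirit of Howe duality [GH]. This gives formula (1) for finite $\Lambda$. We then apply the ergodic method of [VK]. A crossing whose length tends to infinity drops out of the formula, much as the outer part of a product action does in Wassermann's work [W]. Finally, we show that the remaining data can be read from the kernel of the limit.

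### 1.1 Outline of the paper

Section 2 recalls what we need about characters and supercharacters. Section 3 defines decorated set partitions and their random matrices. Section 4 treats finite groups and proves Theorem 1.4. In Section 5 we pass to the limit and prove the other results.

## 2 Preliminaries

Throughout, $\Lambda$ is a finite or countable totally ordered set. We write $\mathfrak n(\Lambda)$ for the algebra of finitely supported strictly upper triangular matrices, so that $U(\Lambda)=1+\mathfrak n(\Lambda)$. For $T\subseteq\Lambda$ we regard $U(T)$ as a subgroup of $U(\Lambda)$.

### 2.1 Reminders on character theory

A *normalized character* of a countable group $G$ is a positive definite class function $\phi$ with $\phi(1)=1$. These functions form a compact convex set, whose extreme points are the *extreme characters*. By Choquet's theorem, every normalized character is an integral of extreme ones.

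If $G$ is finite, the extreme characters are the functions $\chi^\circ=\chi/\chi(1)$ with $\chi$ irreducible. We say that $\chi$ *occurs* in $\phi$ if $\chi^\circ$ has positive weight in $\phi$.

The *kernel* of $\phi$ is the ideal $\ker\phi=\{a\in\mathbb C[G]:\phi(a^*a)=0\}$. For finite $T$, an element of $\mathbb C[U(T)]$ lies in $\ker\phi$ exactly when it acts as zero in every irreducible representation occurring in $\phi|_{U(T)}$.

A *path* consists of finite sets $T_1\subseteq T_2\subseteq\cdots$ with union $\Lambda$, and irreducible characters $\chi_n$ of $U(T_n)$, each a constituent of the restriction of the next. The *ideal of the path* consists of the elements that act as zero in $\chi_n$ for all large $n$. A subsequence of a path is a path with the same ideal.

**Theorem 2.1** (Vershik and Kerov [VK]). *Every extreme character of $U(\Lambda)$ is the pointwise limit of $\chi_n^\circ$ along some path.*

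The next lemma is essentially due to Bratteli [B].

**Lemma 2.2.** *The prime ideals of $\mathbb C[U(\Lambda)]$ are exactly the ideals of paths.*

*Proof.* An element that is nonzero in $\chi_n$ stays nonzero in $\chi_{n+1}$. So two elements $a,b$ outside the ideal of a path are both nonzero in some $\chi_n$, and then so is $agb$ for some $g$. The ideal is therefore prime.

Conversely, let $I$ be prime, and fix finite sets $S_m$ increasing to $\Lambda$. List as $e_1,e_2,\ldots$ the central primitive idempotents of the algebras $\mathbb C[U(S_m)]$ that are not in $I$. Suppose that $\chi_n$ has been chosen, with idempotent $e\notin I$. There is $g$ with $ege_n\notin I$. Take $T_{n+1}=S_m$ with $m$ large, and choose $\chi_{n+1}$ whose idempotent $e'$ satisfies $e'ege_n\notin I$. This gives a path whose ideal contains $I$ and none of the $e_n$. That ideal equals $I$. ∎

### 2.2 Supercharacter theory

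A *position* is a pair $(i,j)$ with $i<j$. It is *wider* than $(i',j')$ if $i\le i'$ and $j\ge j'$. We identify a linear form $f$ on $\mathfrak n(\Lambda)$ with the array of its values $f(i,j)=f(e_{ij})$.

For $p=(i,j)$, the *corner* $f_p$ is the matrix $(f(a,b))_{a\le i,\,b\ge j}$. The matrices supported on the positions wider than $p$ form an ideal $\mathfrak a_p$ with zero multiplication. The corners at $p$ are identified, through $\psi$, with the linear characters of $1+\mathfrak a_p$.

A *superclass* is a set $\{1+aXb: a,b\in U(\Lambda)\}$. For finite $\Lambda$ we use the following facts [A, Y, DI, Th].

- The orbits of the two-sided action on $\mathfrak n(\Lambda)$, and on its dual, each contain exactly one matrix with at most one nonzero entry in every row and column. Such a matrix is a set partition $\pi$ whose arcs are labelled by elements of $\mathbb K^\times$.
- There is a character $\chi^\pi$ such that $\chi^\pi(1+X)/\chi^\pi(1)$ is the average of $\psi(f(X))$ over the dual orbit of $\pi$. It satisfies $\chi^\pi(1)=q^{\dim(\pi)-d(\pi)}$ and $\langle\chi^\pi,\chi^\pi\rangle=q^{\operatorname{crs}(\pi)}$. Here $\dim(\pi)-d(\pi)$ counts the points strictly inside each arc, summed over the arcs, and $\operatorname{crs}(\pi)$ counts the crossings.
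- Every irreducible character is a constituent of exactly one $\chi^\pi$. The $\chi^\pi$ span the functions constant on superclasses.

The supercharacters in [DS] are obtained from these by summing over the labels.

## 3 Set partitions of an ordered set

### 3.1 Set partitions

An *arc* is an order-convex subset of $\Lambda$ with at least two points. It *covers* $(i,j)$ if it contains $i$ and $j$. It is *closed* if it has both a minimum and a maximum. We write $\alpha^\downarrow$ and $\alpha^\uparrow$ for the lower set and the upper set generated by an arc $\alpha$.

**Definition 3.1.** A *set partition* $\pi$ of $\Lambda$ consists of a set $F$ of positions stable under widening, a family $D$ of arcs (repetitions are allowed), and a label $t_\alpha\in\mathbb K^\times$ for each closed arc. Let $r(p)$ be the number of arcs covering $p$ if $p\in F$, and put $r(p)=\infty$ otherwise. We require the following.

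- (P1) Every arc covers a position of $F$, and $r$ is finite on $F$.
- (P2) No two arcs have the same minimum, and no two have the same maximum.
- (P3) If $r(i,j)=\infty$, then $\sup\{r(i',j'):i'<i,\ j'>j\}=\infty$. The empty supremum is $0$.

We put $t_\alpha=1$ when $\alpha$ is not closed. The elements $1+X$ with $X$ supported on $F$ form a normal subgroup, denoted $N_\pi$.

**Lemma 3.2.** *The function $r$ determines $F$ and $D$. If $(i,j)\in F$ is wider than $(i',j')$, and the intervals $[i,i']$ and $[j',j]$ are finite, then $(i',j')\in F$.*

*Proof.* Fix $p\in F$. By inclusion–exclusion, $r$ determines the intersections of the arcs covering $p$ with any finite set containing the coordinates of $p$. There are finitely many such arcs, so they are determined.

For the second statement it suffices to move one coordinate by one step. Every position strictly wider than $(i',j')$ on both sides is then wider than $(i,j)$. Its value of $r$ is at most $r(i,j)$, and (P3) applies. ∎

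If $\Lambda$ is finite or equal to $\mathbb N$, then (P3) and the lemma show that $F$ contains all positions. For finite $\Lambda$ we recover labelled set partitions. For $\mathbb N$, the arcs are labelled intervals $[i,j]$ and unlabelled rays $[i,\infty)$.

### 3.2 The crossing group

For distinct members of $D$, write $\alpha\prec\beta$ if $\alpha^\downarrow\subseteq\beta^\downarrow$ and $\alpha^\uparrow\supseteq\beta^\uparrow$. Such a pair is *short* if $\alpha\cap\beta$ is finite and nonempty. In that case $\alpha\cap\beta=[\min\beta,\max\alpha]$. By (P2), $\alpha$ has a point below this interval and $\beta$ has a point above it.

A short pair is *adjacent* if $\alpha\cap\beta$ is a single point. Otherwise it is a *short crossing*.

**Lemma 3.3.** *Let $(\alpha,\beta)$ be short and $z\in\alpha\cap\beta$. Then $\alpha$ covers a position $(a,z)\in F$, and $\beta$ covers a position $(z,b)\in F$.*

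*Proof.* By (P1) and widening, $\alpha$ covers a position $(a,\max\alpha)\in F$ with $a<\min\beta$. Now apply Lemma 3.2. The argument for $\beta$ is symmetric. ∎

We compute with matrices indexed by $D$, always erasing the entries at pairs of disjoint arcs. With this convention, the matrix units $E_{\alpha\beta}$ of the short pairs span a locally nilpotent algebra $\mathfrak c_\pi$. The *crossing group* is $C_\pi=1+\mathfrak c_\pi$. We write $\mathfrak x_\pi$ for the span of the short crossings.

For any pair $\alpha\prec\beta$, short or not, and any $s\in\mathbb K$, conjugation by $1+sE_{\alpha\beta}$ is an automorphism of $\mathfrak c_\pi$. We call it a *move*. The moves generate a group $P_\pi$, which contains the inner automorphisms of $C_\pi$. By (P2), the matrix unit of an adjacent pair annihilates $\mathfrak c_\pi$ on both sides and is fixed by all moves.

For a finite set $Z\subseteq\Lambda$, let $\mathfrak c_Z$ be the span of the short pairs with $\alpha\cap\beta\subseteq Z$. By (P2) the group $C_Z=1+\mathfrak c_Z$ is finite. It is stable under $P_\pi$, and the groups $C_Z$ exhaust $C_\pi$. An irreducible character of $C_Z$ is *admissible* if, for each adjacent pair in $\mathfrak c_Z$, the element $1+sE_{\alpha\beta}$ acts as the scalar $\psi(st_\beta)$.

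**Definition 3.4.** A *decoration* $\tau$ of $\pi$ assigns to every finite $Z$ a $P_\pi$-orbit $\mathcal O_Z$ of admissible irreducible characters of $C_Z$. For $Z\subseteq Z'$, the members of $\mathcal O_{Z'}$ must restrict to sums of members of $\mathcal O_Z$.

For $c\in C_Z$, let $\tau(c)$ be the average of $\theta^\circ(c)$ over $\theta\in\mathcal O_Z$. This does not depend on $Z$. If $\Lambda$ is finite, all moves are inner, and a decoration is simply an admissible irreducible character of $C_\pi$.

### 3.3 Set partitions as random matrices

For $\alpha\in D$ and $z\in\Lambda$, take independent random variables $\xi_\alpha(z),\eta_\alpha(z)\in\mathbb K$ with

$$\xi_\alpha(z)=\begin{cases}0&z\notin\alpha^\downarrow,\\ 1&z=\max\alpha,\\ \text{uniform}&\text{otherwise,}\end{cases}\qquad \eta_\alpha(z)=\begin{cases}0&z\notin\alpha^\uparrow,\\ t_\alpha&z=\min\alpha,\\ \text{uniform}&\text{otherwise.}\end{cases}$$

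Let $\Xi$ be the matrix with columns $\xi_\alpha$, and $H$ the matrix with rows $\eta_\alpha$. For $(i,j)\in F$ and $Y\in\mathfrak c_\pi$ put

$$f(i,j)=\sum_\alpha\eta_\alpha(i)\xi_\alpha(j),\qquad \Gamma(Y)=\sum_{\alpha,\beta}Y_{\alpha\beta}\sum_{z\in\alpha\cap\beta}\eta_\beta(z)\xi_\alpha(z).$$

Only the arcs covering $(i,j)$ contribute to the first sum. At the positions outside $F$, let the values of $f$ be further independent uniform variables. Thus $f(X)=\operatorname{tr}(HX\Xi)$ for $X$ supported on $F$, and $\Gamma(Y)=\operatorname{tr}(YH\Xi)$. Set

$$\Theta_\pi(X,Y)=\mathbb E\,\psi\big(f(X)-\Gamma(Y)\big).$$

This vanishes unless $X$ is supported on $F$.

**Lemma 3.5.** *Every corner $f_p$ has rank at most $r(p)$, with equality almost surely. For a closed arc $\alpha=[i,j]$, the matrix $f_{(i,j)}-te_{ij}$ has rank less than $r(i,j)$ when $t=t_\alpha$. For $t\ne t_\alpha$ it has rank $r(i,j)$ almost surely.*

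*Proof.* For $p=(i,j)\in F$, the corner is the sum of the matrices $\eta_\alpha\otimes\xi_\alpha$ over the arcs covering $p$. Consider a nontrivial combination of these $\xi_\alpha$ on $\{z\ge j\}$, and the largest set $\alpha^\downarrow$ involved in it. If that set has a maximum, the combination is nonzero there by (P2). Otherwise the combination has infinitely many independent uniform coordinates. So the $\xi_\alpha$ are almost surely linearly independent. The same holds for the $\eta_\alpha$, and the rank is $r(p)$.

Subtracting $te_{ij}$ from the corner of a closed arc $[i,j]$ replaces its label by $t_\alpha-t$. This proves the statement on labels.

Now let $p\notin F$. Suppose that $p$ can be widened indefinitely, strictly on both sides, without entering $F$. Then $f_p$ contains arbitrarily large square matrices of independent uniform entries. Otherwise (P3) gives corners inside $f_p$, at positions of $F$, of unbounded rank. In both cases the rank is almost surely infinite. ∎

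**Lemma 3.6.** *The function $\Theta_\pi(X,\cdot)$ on $\mathfrak c_\pi$ is invariant under $P_\pi$. Moreover, let $Y\in\mathfrak x_\pi$ satisfy $\Theta_\pi(X,Y)\ne0$.*

1. *If $Y_{\alpha\beta}\neq0$, then each of $\alpha$ and $\beta$ covers a nonzero entry of $X$.*
2. *If $X\in\mathfrak a_p$ for some $p$, then $Y=0$.*

*Proof.* For $c=1+sE_{\alpha\beta}$ with $\alpha\prec\beta$, the substitution $(\Xi,H)\mapsto(\Xi c,c^{-1}H)$ preserves the law and preserves $f$. It replaces $\Gamma(Y)$ by $\Gamma(cYc^{-1})$. This proves the invariance.

Take a nonzero column $\beta$ of $Y$. Among the $\alpha$ with $Y_{\alpha\beta}\ne0$, choose the one with the largest maximum $z$. The variable $\eta_\beta(z)$ is uniform, and its coefficient in $f(X)-\Gamma(Y)$ is $(X\xi_\beta)(z)-Y_{\alpha\beta}$. This coefficient must vanish with positive probability. Hence $X$ has a nonzero entry in row $\max\alpha$ that is covered by $\beta$.

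Symmetrically, take a nonzero row $\alpha$, and choose in it the $\beta$ with the smallest minimum. Then $X$ has a nonzero entry in column $\min\beta$ that is covered by $\alpha$. This proves the first statement.

If $Y\ne0$, choose the nonzero column $\beta$ with the smallest minimum, and then $\alpha$ in that column with the largest maximum. Both arguments apply to this pair. So $X$ has a nonzero row $\max\alpha$ and a nonzero column $\min\beta<\max\alpha$, which is impossible in $\mathfrak a_p$. ∎

We can now define $\Phi_{\pi,\tau}$ by (1), the sum running over $Y\in\mathfrak x_\pi$. By the lemma it is a finite sum, and

$$\Phi_{\pi,\tau}(1+X)=\mathbb E\,\psi(f(X))\qquad\text{for }X\in\mathfrak a_p.\tag{2}$$

Suppose that $\mathfrak c_Z$ contains every $Y$ that contributes for a given $X$. For every $\theta\in\mathcal O_Z$ we then have

$$\Phi_{\pi,\tau}(1+X)=\sum_{Y\in\mathfrak x_\pi\cap\mathfrak c_Z}\theta^\circ(1+Y)\,\Theta_\pi(X,Y).\tag{3}$$

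Indeed, $\Gamma(E_{\alpha\beta})=t_\beta$ for an adjacent pair, so the summand does not depend on the adjacent entries of $Y$. The sum is therefore a fixed multiple of the sum over all of $\mathfrak c_Z$, and that sum is unchanged when a move is applied to $\theta$.

## 4 Irreducible characters of finite unitriangular groups

In this section the index set is a finite set $T$.

### 4.1 A formula for the characters

The parametrization in the next theorem goes back to Marberg [M1]. We give a proof because we need the formula and the module.

**Theorem 4.1.** *As $\theta$ runs over the admissible irreducible characters of $C_\pi$, the functions $\Phi_{\pi,\theta}$ are distinct, and they are the normalized irreducible constituents of $\chi^\pi$.*

*Proof.* The group $U(T)$ acts transitively on the possible values of $\Xi$ by left multiplication, and on those of $H$ by right multiplication. Hence $f$ is uniform on the dual orbit of $\pi$.

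For each value of $H$, consider the function $u_H(\Xi)=\psi(\operatorname{tr}H\Xi)$, and let $\mathcal S_\pi$ be the span of these functions. Two of them are proportional if their rows $\eta_\alpha$ agree at the points strictly inside the corresponding arcs. Otherwise they are orthogonal. Thus $\dim\mathcal S_\pi=\chi^\pi(1)$, and the normalized trace of an operator $A$ on $\mathcal S_\pi$ is $\mathbb E\big[(Au_H)(\Xi)\,\overline{u_H(\Xi)}\big]$.

Let $g=1+X\in U(T)$, and let $c=1+Y$ with $Y$ supported on the pairs $\alpha\prec\beta$. Define commuting right and left actions by $(ug)(\Xi)=u(g\Xi)$ and $(cu)(\Xi)=u(\Xi c)$. Then $cu_Hg=u_{cHg}$, and

$$(u_Hg)(\Xi)=\psi(f(X))\,u_H(\Xi),\qquad (cu_H)(\Xi)=\psi(\Gamma(Y))\,u_H(\Xi).\tag{4}$$

So the right action has character $\chi^\pi$. The left action factors through $C_\pi$, and the adjacent pairs act by the admissible scalars. After the substitution $H\mapsto cH$, the normalized trace of $u\mapsto c^{-1}ug$ is seen to be $\Theta_\pi(X,Y)$.

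By Lemma 3.6, $\Theta_\pi(0,Y)=0$ for nonzero $Y\in\mathfrak x_\pi$. Hence every admissible irreducible character of $C_\pi$ occurs in $\mathcal S_\pi$, and the image of $\mathbb C[C_\pi]$ has dimension $q^{\operatorname{crs}(\pi)}$. This is also the dimension of the commutant of $U(T)$. By the double commutant theorem,

$$\mathcal S_\pi=\bigoplus_\theta\theta\otimes\chi_\theta$$

with distinct irreducible characters $\chi_\theta$. Taking the trace of $g$ against the central idempotent of $\theta$, and dividing by its value at $g=1$, gives $\chi_\theta^\circ=\Phi_{\pi,\theta}$. ∎

Later we will exchange the two prescribed values $\xi_\alpha(\max\alpha)$ and $\eta_\alpha(\min\alpha)$ for some arcs. This amounts to replacing $(\xi_\alpha,\eta_\alpha)$ by $(t_\alpha\xi_\alpha,t_\alpha^{-1}\eta_\alpha)$. It leaves $f$ unchanged and composes $\Gamma$ with a diagonal automorphism of $\mathfrak c_\pi$. All the statements above remain true, provided that $t_\beta$ is replaced by the constant $\Gamma(E_{\alpha\beta})$ in the definition of admissibility.

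### 4.2 Two estimates

**Lemma 4.2.** *Let $\phi$ be a normalized character of $U(T)$, let $g=1+X$, and put $v=g^{-1}Xe_j$ for some $j\in T$. Let $W$ be a space of row vectors $y$, supported above $j$, with $yX=0$. If $Q$ is the average of the subgroup $\{1+vy:y\in W\}$ in the group algebra, then $\phi(g)=\phi(gQ)$.*

*Proof.* For $h=1+e_jy$ we have $h^{-1}gh=g+Xe_jy=g(1+vy)$. ∎

**Proposition 4.3.** *Let $\chi$ be an irreducible constituent of $\chi^\pi$. If $X_{ij}\ne0$, then*

$$|\chi^\circ(1+X)|\le q^{\operatorname{rank}X+2-r(i,j)}.$$

*Proof.* In Lemma 4.2, take $W$ as large as possible. Its codimension among the vectors supported above $j$ is at most $\operatorname{rank}X$. Since $Q$ is a projection, $|\chi^\circ(g)|\le\chi^\circ(Q)$. By (2), the right side is the probability that

$$\sum_\alpha(\eta_\alpha v)(y\xi_\alpha)=0\qquad\text{for all }y\in W.$$

The last nonzero coordinate $i'$ of $v$ satisfies $i\le i'<j$. At least $r(i,j)-2$ arcs have $\min\alpha<i'$ and $\max\alpha>j$. For these arcs, the scalars $\eta_\alpha v$ are independent and uniform. Their vectors $\xi_\alpha$ are linearly independent above $j$, so they span a space of linear forms on $W$ of dimension at least $r(i,j)-2-\operatorname{rank}X$. Conditioning on $\Xi$ and on the other rows of $H$ gives the bound. ∎

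**Proposition 4.4.** *Let $j<k$, and suppose that $X$ has $L$ zero rows with indices strictly between $j$ and $k$. For every normalized character $\phi$ and every $t\in\mathbb K$,*

$$\big|\phi(1+X)-\phi\big(1+X(1+te_{jk})\big)\big|\le2q^{-L}.$$

*Proof.* Let $W$ be spanned by the coordinate vectors $e_z^{\mathsf T}$ of these rows. We may assume $v\neq0$. The second group element is $gw$, with $w=1+tve_k^{\mathsf T}$, and it gives the same $v$ and $Q$ in Lemma 4.2. The difference is therefore $\phi(g(1-w)Q)$.

The restriction of $\phi$ to the abelian group $\{1+vy:y\in W+\mathbb Ke_k^{\mathsf T}\}$ is the Fourier transform of a probability measure on tuples $((\lambda_z)_z,\lambda_k)$. The element $(1-w)Q$ has norm at most $2$. Its Fourier transform is supported on the event that all $\lambda_z$ vanish and $\lambda_k\ne0$.

Conjugation by $1+se_{zk}$ shows that the measure is invariant under $\lambda_z\mapsto\lambda_z+s\lambda_k$. So the event has probability at most $q^{-L}$. ∎

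*Proof of Theorem 1.4.* Let $X_\sigma$ be the matrix of $\sigma$, with arcs $(i_a,j_a)$. Every element of its superclass is conjugate to $1+X_\sigma w$ for some $w\in U_n$.

Consider two subgroups: the matrices whose off-diagonal entries all lie in the columns $i_a$, and those with no off-diagonal entries in these columns. They intersect trivially and their orders multiply to $|U_n|$. So we can write $w=w'h^{-1}$ with $w'$ in the first and $h$ in the second. Since $h^{-1}X_\sigma=X_\sigma$, our element is conjugate to $1+X_\sigma w'$.

Only the rows $j_a$ of $w'$ matter. We may therefore take $w'$ to be a product of at most $\binom m2$ matrices $1+te_{j_ai_b}$ with $j_a<i_b$. Right multiplication preserves zero rows, so Proposition 4.4 applies to each factor. Any two values of $\chi^\circ$ on the superclass thus differ by at most $2m^2q^{-L}$.

Finally, the average of $\chi^\circ$ over the superclass is $\chi^\pi(g)/\chi^\pi(1)$. Indeed, the orthogonal projection of $\chi$ on the superclass functions is a multiple of $\chi^\pi$, and $\{1\}$ is a superclass. ∎

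## 5 Convergence of the characters

### 5.1 Approximation by finite set partitions

**Definition 5.1.** Let $T_n$ be finite sets increasing to $\Lambda$, and let $\pi_n$ be a set partition of $T_n$. We say that $\pi_n$ *approximates* $\pi$ if each arc $\alpha$ of $\pi$ corresponds, for large $n$, to an arc $\alpha_n$ of $\pi_n$, injectively and with the following properties.

- (A1) We have $\alpha_n\subseteq\alpha$, and every point of $\alpha$ lies in $\alpha_n$ for large $n$. If $\alpha$ is closed, $\alpha_n$ has label $t_\alpha$.
- (A2) For each $p\in F$ and large $n$, the arcs of $\pi_n$ covering $p$ are the $\alpha_n$ such that $\alpha$ covers $p$.

Every $\pi$ can be approximated. Keep its first $n$ arcs, and replace their missing endpoints by distinct points of the arcs that tend to the ends.

When $\alpha$ has a minimum but no maximum, we exchange the two prescribed values for $\alpha_n$, as explained after Theorem 4.1. With this convention, (A1) gives:

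- (L) Any finitely many of the variables $\xi_{\alpha_n}(z),\eta_{\alpha_n}(z)$ have, for large $n$, the same joint law as the variables $\xi_\alpha(z),\eta_\alpha(z)$.

Two further consequences of (A1) hold for fixed $\alpha,\beta$ and large $n$. First, $\alpha_n\prec\beta_n$ implies $\alpha\prec\beta$. Second, if $(\alpha,\beta)$ is short, then $\alpha_n\prec\beta_n$ and $\alpha_n\cap\beta_n=\alpha\cap\beta$.

**Lemma 5.2.** *For finite $Z$ and large $n$, the map $E_{\alpha\beta}\mapsto E_{\alpha_n\beta_n}$ identifies $C_Z$ with a normal subgroup of $C_{\pi_n}$, compatibly with admissibility. Conjugation by $C_{\pi_n}$ acts on $C_Z$ through elements of $P_\pi$.*

*Proof.* The embedding and the compatibility follow from the remarks above.

Let $(\alpha,\beta)$ be a pair of $\mathfrak c_Z$, and let $\gamma'\prec\alpha_n$ be an arc of $\pi_n$ meeting $\beta_n$. For large $n$, the arc $\gamma'$ covers the position $(a,\min\beta)\in F$ given by Lemma 3.3. By (A2), $\gamma'=\gamma_n$ for one of finitely many arcs $\gamma$, and then $\gamma\prec\alpha$. The same argument applies on the right of $\beta$.

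So each elementary generator of $C_{\pi_n}$ either centralizes $C_Z$ or acts on it as a move of $\pi$. ∎

**Proposition 5.3.** *Let $\pi_n$ approximate $\pi$, let $\tau$ be a decoration of $\pi$, and let $S\subseteq\Lambda$ be finite. Let $Z$ be a sufficiently large finite set. Suppose that $\chi_n^\circ=\Phi_{\pi_n,\theta_n}$, where $\theta_n$ is irreducible, admissible, and lies over a member of $\mathcal O_Z$.*

1. *We have $\chi_n^\circ(g)\to\Phi_{\pi,\tau}(g)$ for all $g\in U(S)\cap N_\pi$.*
2. *For large $n$, the function $\Phi_{\pi,\tau}$ agrees on $U(S)$ with a normalized character of $U(T_n)$ in which $\chi_n$ occurs.*

*Proof.* Let $D_S$ be the finite set of arcs that cover a position of $F$ with coordinates in $S$. Take $Z$ to contain the intersections of all short pairs in $D_S$. Fix $1+X\in U(S)\cap N_\pi$.

By Lemma 3.6 and (A2), only matrices $Y$ supported on the arcs $\alpha_n$ with $\alpha\in D_S$ contribute to $\Phi_{\pi_n,\theta_n}(1+X)$. Their number is bounded.

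For $Y\in\mathfrak c_Z$, property (L) gives $\Theta_{\pi_n}(X,Y)=\Theta_\pi(X,Y)$ for large $n$. By Lemma 5.2, all constituents of $\theta_n|_{C_Z}$ lie in $\mathcal O_Z$. So by (3) these terms add up to exactly $\Phi_{\pi,\tau}(1+X)$.

Any other contributing $Y$ has a nonzero entry at a crossing $(\alpha_n,\beta_n)$ with $\alpha\cap\beta$ infinite. Let $z\notin S$ be a point of $\alpha_n\cap\beta_n$ other than its two ends. The variables at $z$ appear only in the term $\sum Y_{\gamma\delta}\eta_\delta(z)\xi_\gamma(z)$, so they contribute an independent factor to $\Theta_{\pi_n}(X,Y)$. Averaging over $\eta_{\beta_n}(z)$ imposes a nontrivial linear condition on the uniform variable $\xi_{\alpha_n}(z)$. Hence this factor has modulus at most $1/q$. The number of such points $z$ tends to infinity, which proves the first statement.

For the second, let $B_n$ be the normal subgroup of $C_{\pi_n}$ generated by $C_Z$ and the adjacent pairs. The function $\theta_n'=\theta_n^\circ\mathbf 1_{B_n}$ is the normalization of the character induced from $\theta_n|_{B_n}$. It is a convex combination of normalized admissible irreducible characters, and $\theta_n$ occurs in it.

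Define $\Phi_{\pi_n,\theta'_n}$ by (1). By Theorem 4.1 it is a normalized character of $U(T_n)$ in which $\chi_n$ occurs. Only the terms with $Y\in\mathfrak c_Z$ are present, so it equals $\Phi_{\pi,\tau}$ on $U(S)\cap N_\pi$.

Now multiply it by the indicator function of $N_\pi\cap U(T_n)$. This indicator is a normalized character in which the trivial character occurs, so $\chi_n$ still occurs in the product. The product equals $\Phi_{\pi,\tau}$ on all of $U(S)$. ∎

Characters $\theta_n$ as in the proposition always exist: extend a member of $\mathcal O_Z$ to $B_n$ by the admissible scalars, and take a constituent of the induced character. It follows that **every $\Phi_{\pi,\tau}$ is a normalized character of $U(\Lambda)$.**

### 5.2 Limits along a path

**Proposition 5.4.** *Every path $(\chi_n)$ has a subsequence along which $\chi_n^\circ$ converges to some $\Phi_{\pi,\tau}$, and $\ker\Phi_{\pi,\tau}$ is the ideal of the path.*

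*Proof.* Write $\chi_n^\circ=\Phi_{\pi_n,\theta_n}$, and let $r_n$ be the function $r$ of $\pi_n$. By (2) and Lemma 3.5, every linear constituent of $\chi_n$ on the corner group at $p$ has rank $r_n(p)$. Each is the restriction of such a constituent of $\chi_{n+1}$. Hence $r_n(p)\le r_{n+1}(p)$. Put

$$r=\lim_n r_n,\qquad F=\{p:r(p)<\infty\}.$$

At most two of the arcs of $\pi_n$ covering $(i,j)$ have $i$ or $j$ as an endpoint. So $r_n(i,j)\le2+\sup_{i'<i,\,j'>j}r(i',j')$, which gives (P3).

*The arcs.* Go through the positions of $F$ one at a time. Each position $p$ is eventually covered by exactly $r(p)$ arcs of $\pi_n$. By a diagonal argument we may name these arcs $\alpha_n$, in such a way that the label of $\alpha_n$ is eventually constant and its indicator function converges to that of an arc $\alpha$. The limiting family satisfies (P1) and (A2). Its closed arcs receive the limiting labels.

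We claim that $\alpha_n\subseteq\alpha$ for large $n$. Let $\alpha$ cover $(i,j)\in F$. Let $k$ be the number of limiting arcs that cover $(i,j)$ and have a point below $\alpha$. Then $r(a,j)\le k$ for every $a$ below $\alpha$.

Suppose that $n$ is large and that $\alpha_n$ has a point below $\alpha$. Let $a$ be the largest point of $T_n$ below $\alpha$. Then $(a,j)$ is covered by $\alpha_n$ and by the approximations of the $k$ other arcs. So $r_n(a,j)\ge k+1$, which contradicts $r_n\le r$. The right end is symmetric, and the claim follows.

In particular, an endpoint of $\alpha$ is eventually an endpoint of $\alpha_n$, which gives (P2). We have found a set partition $\pi$ approximated by $\pi_n$.

*The decoration.* Adopt the convention of Section 5.1, adjusting $\theta_n$ accordingly. By Lemma 5.2 and Clifford's theorem, for large $n$ the constituents of $\theta_n|_{C_Z}$ lie in a single $P_\pi$-orbit. After another diagonal argument, this orbit $\mathcal O_Z$ is eventually constant for each $Z$. These orbits are compatible under restriction, so they form a decoration $\tau$.

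*The limit.* Proposition 5.3 gives $\chi_n^\circ\to\Phi_{\pi,\tau}$ on $N_\pi$. Outside $N_\pi$, Proposition 4.3 gives $\chi_n^\circ\to0$, which is again the value of $\Phi_{\pi,\tau}$.

*The kernel.* Passing to the limit shows that the ideal of the path is contained in $\ker\Phi_{\pi,\tau}$. Conversely, let $a\in\ker\Phi_{\pi,\tau}$ be supported in $U(S)$. By the second part of Proposition 5.3, $a$ acts as zero in $\chi_n$ for large $n$. ∎

### 5.3 Recovering the parameters from the kernel

We first show that $\Gamma$ can be computed from finitely many values of $f$, up to moves. For a finite set $T$, write $f_{p,T}$ for the part of the corner $f_p$ with rows and columns in $T$.

**Lemma 5.5.** *Let $Z$ be finite. There are finite sets $F_0\subseteq F$ and $S\subseteq\Lambda$ with the following property for every finite $T\supseteq S$. Call a value of $(\Xi,H)$ regular if $f_{p,T}$ has rank $r(p)$ for all $p\in F_0$. If two regular values give the same matrices $f_{p,T}$, for $p\in F_0$, then their forms $\Gamma$ and $\Gamma'$ on $\mathfrak c_Z$ differ by an element of $P_\pi$.*

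*Proof.* Let $B$ be the finite set of arcs appearing in $\mathfrak c_Z$. Choose a finite set $F_1\subseteq F$ containing the positions of Lemma 3.3, for all pairs of $\mathfrak c_Z$ and all points of their intersections. Let $D_1\supseteq B$ be the finite set of arcs covering a position of $F_1$.

Let $S$ contain $Z$, the coordinates of the positions in $F_1$, and the endpoints of the arcs in $D_1$. Let it also contain a point of each nonempty set $\alpha^\downarrow\setminus\beta^\downarrow$ or $\beta^\uparrow\setminus\alpha^\uparrow$, for $\alpha,\beta\in D_1$. Let $F_0$ consist of the positions with coordinates in $S$ that are wider than some position of $F_1$.

Let $(\Xi,H)$ and $(\Xi',H')$ be the two values, and fix $p=(i,j)\in F_0$. They give two factorizations of $f_{p,T}$ through a space whose dimension is its rank. So there is a unique invertible matrix $c^p$, indexed by the arcs covering $p$, such that

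$$\xi'_\beta=\sum_\alpha\xi_\alpha c^p_{\alpha\beta}\ \text{ on }\{z\in T:z\ge j\},\qquad \eta_\alpha=\sum_\beta c^p_{\alpha\beta}\eta'_\beta\ \text{ on }\{z\in T:z\le i\}.$$

Take $p'=(i,j')\in F_0$ with $j'>j$, and restrict the first identity to $z\ge j'$. By regularity at $p'$, the matrix $c^{p'}$ is a submatrix of $c^p$. Moreover, $c^p_{\alpha\beta}=0$ whenever $\alpha$ covers $p'$ and $\beta$ does not. The second identity gives the symmetric statements for widening to the left. We draw three conclusions.

- The entry $c^p_{\alpha\beta}$ does not depend on $p$, because two positions covered by both arcs have a common widening covered by both.
- By the choice of $S$, this entry vanishes unless $\alpha=\beta$ or $\alpha\prec\beta$.
- If $\alpha$ has an endpoint, evaluating one of the identities there gives $c^p_{\alpha\alpha}=1$.

Every arc of $B$ has an endpoint, so $\prec$ is a strict partial order on $B$. The common values of the entries define a unitriangular matrix $c$ indexed by $B$, where we put $0$ if two arcs cover no common position of $F_0$. Such a matrix is a product of matrices $1+sE_{\alpha\beta}$ with $\alpha\prec\beta$. Hence conjugation by $c$ acts on $\mathfrak c_Z$ as an element of $P_\pi$.

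Let $(\beta,\gamma)$ be a pair of $\mathfrak c_Z$, and let $z\in\beta\cap\gamma$. Use the first identity at a position $(a,z)\in F_1$ covered by $\beta$. The arcs $\alpha\prec\beta$ with $\xi_\alpha(z)\ne0$ cover this position. They also form short pairs with $\gamma$ in $\mathfrak c_Z$, so they lie in $B$. Therefore $\xi'_\beta(z)=(\Xi c)_\beta(z)$. In the same way, $\eta_\gamma(z)=(cH')_\gamma(z)$.

For $Y\in\mathfrak c_Z$ put $M(Y)=\operatorname{tr}(YH'\Xi)$. We have shown that $\Gamma'(Y)=M(cY)$ and $\Gamma(Y)=M(Yc)$. Hence $\Gamma'(Y)=\Gamma(cYc^{-1})$. ∎

**Proposition 5.6.**

1. *The kernel of $\Phi_{\pi,\tau}$ determines $\pi$.*
2. *If $\tau$ and $\tau'$ are distinct decorations of $\pi$, then $\ker\Phi_{\pi,\tau'}\not\subseteq\ker\Phi_{\pi,\tau}$.*

*Proof.* By (2), the restriction of $\Phi_{\pi,\tau}$ to $1+\mathfrak a_p$ is the Fourier transform of the law of $f_p$. The kernel determines the support of this law. Rank inequalities are closed conditions, so Lemma 3.5 shows that these supports determine $r$ and the labels. By Lemma 3.2 they determine $\pi$.

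For the second statement, choose $Z$ with $\mathcal O_Z\ne\mathcal O'_Z$. Let $e=\sum_Ye_Y(1+Y)\in\mathbb C[C_Z]$ be the sum of the central idempotents of the members of $\mathcal O_Z$. Put $\widehat e=\sum_Ye_Y\psi(\Gamma(Y))$. This quantity is unchanged when $\Gamma$ is composed with an element of $P_\pi$.

Take $F_0$ and $T$ as in Lemma 5.5, and let $R$ be the event of regularity. Both $\mathbf 1_R\,\widehat e$ and $\mathbf 1_R$ are functions of the entries of the matrices $f_{p,T}$, for $p\in F_0$. By Fourier inversion there are elements $a=\sum a_X(1+X)$ and $b=\sum b_X(1+X)$ of the group algebra such that

$$\sum_Xa_X\psi(f(X))=\mathbf 1_R\,\widehat e,\qquad\sum_Xb_X\psi(f(X))=\mathbf 1_R.$$

Here $X$ is supported on the positions of those entries, so $a,b\in\mathbb C[N_\pi]$.

Let $\pi_n$ approximate $\pi$. By (L) and (A2), the same two identities hold for $\pi_n$ when $n$ is large. Regularity means that, for each $p=(i,j)\in F_0$, the arcs covering $p$ have independent vectors $\xi_\alpha$ on $\{z\in T:z\ge j\}$ and independent vectors $\eta_\alpha$ on $\{z\in T:z\le i\}$. Replacing $\Xi$ by $\Xi c$ changes each of these families of vectors $\xi_\alpha$ by a unitriangular matrix, so it preserves $R$. By (4), in the module $\mathcal S_{\pi_n}$ we get

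$$\big(e(u_Hb)\big)(\Xi)=\mathbf 1_R\,\widehat e\;u_H(\Xi)=(u_Ha)(\Xi).$$

Thus, in the constituent $\chi_\theta$, the element $a$ acts as $b$ if $\theta$ lies over $\mathcal O_Z$. It acts as zero if $\theta$ lies over $\mathcal O_Z'$. By Proposition 5.3,

$$\Phi_{\pi,\tau'}(a^*a)=0,\qquad\Phi_{\pi,\tau}(a)=\Phi_{\pi,\tau}(b).$$

It remains to choose $T$ with $\Phi_{\pi,\tau}(b)\ne0$. By (1) and Lemma 3.6,

$$\Phi_{\pi,\tau}(b)=\mathbb E[\mathbf 1_R\,w],\qquad w=\sum_Y\tau(1+Y)\,\psi(-\Gamma(Y)).$$

The sum runs over the $Y\in\mathfrak x_\pi$ supported on the arcs that cover a position of $F_0$. The variable $w$ is bounded, does not depend on $T$, and has mean $1$. By Lemma 3.5, the probability of $R$ tends to $1$ as $T$ increases to $\Lambda$. Hence $\Phi_{\pi,\tau}(b)\to1$. For large $T$, the element $a$ lies in $\ker\Phi_{\pi,\tau'}$ and not in $\ker\Phi_{\pi,\tau}$. ∎

### 5.4 Proofs of the main results

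*Proof of Theorem 1.1.* By Theorem 2.1 and Proposition 5.4, every extreme character is some $\Phi_{\pi,\tau}$. By Proposition 5.6, distinct pairs give characters with distinct kernels. It remains to show that each $\Phi_{\pi,\tau}$ is extreme.

Write it as an integral of extreme characters $\Phi_{\pi',\tau'}$. The law of each corner is then the corresponding mixture of laws. There are countably many almost sure statements in Lemma 3.5 for $\pi$, and all of them must hold for almost every component. So $\pi'=\pi$ almost surely.

The ideal $\ker\Phi_{\pi,\tau}$ has countable dimension, so positivity gives $\ker\Phi_{\pi,\tau}\subseteq\ker\Phi_{\pi',\tau'}$ almost surely. By Proposition 5.6, $\tau'=\tau$ almost surely. Hence $\Phi_{\pi,\tau}$ is extreme. ∎

*Proof of Theorem 1.2.* Fix a path. By Proposition 5.4, every subsequence has a further subsequence converging to some $\Phi_{\pi,\tau}$ whose kernel is the ideal of the path. By Proposition 5.6 there is only one such character. So the whole sequence converges, and the limit is extreme by Theorem 1.1.

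Together with Theorem 2.1, this shows that the kernels of the extreme characters are exactly the ideals of paths. By Lemma 2.2 these are the prime ideals. Injectivity is Proposition 5.6. ∎

*Proof of Corollary 1.3.* A short crossing contains two consecutive points, with further points below and above them. If $\Lambda$ has no such configuration, then $\mathfrak x_\pi=0$ for every $\pi$. Each $\pi$ has a unique decoration, and its character is $\Phi_\pi(1+X)=\mathbb E\,\psi(f(X))$.

This function is constant on superclasses, since the laws of $\Xi$ and $H$ are invariant under $U(\Lambda)$ and the matrices supported on $F$ form an ideal. By Choquet's theorem, all normalized characters are constant on superclasses.

Every superclass contains an element $1+X$ where $X$ has at most one nonzero entry in each row and column. For such $X$, the terms $X_{ij}\eta_\alpha(i)\xi_\alpha(j)$ of $f(X)$ are independent. Averaging them one at a time gives, with $q^{-\infty}=0$,

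$$\Phi_\pi(1+X)=\prod_{X_{ij}\ne0}\varphi_{ij},\qquad \varphi_{ij}=\begin{cases}q^{-r(i,j)}&\text{if no arc covering }(i,j)\text{ has endpoint }i\text{ or }j,\\ q^{1-r(i,j)}\,\psi(t_\alpha X_{ij})&\text{if }\alpha=[i,j]\text{ is an arc of }\pi,\\ 0&\text{otherwise.}\end{cases}\tag{5}$$

Conversely, suppose that $h<k<j<l$ with $k,j$ consecutive. Let $F$ contain all positions, and take the two arcs $[h,j]$ and $[k,l]$. Then $C_\pi\cong\mathbb K$, and there are $q$ decorations. By Theorem 4.1, their characters restrict on $U(\{h,k,j,l\})$ to the $q$ distinct normalized constituents of one supercharacter. These are not constant on superclasses. ∎

**Examples.** For $\Lambda=\mathbb N$, take all the rays $[i,\infty)$ as arcs. There are no short pairs, and the entries of $f$ are independent and uniform. We obtain the regular character, which is the boundary point of the Plancherel growth process.

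For $\Lambda=\mathbb Q$, let $F$ contain all positions, and take $m$ copies of the arc $\mathbb Q$. Formula (5) gives $q^{-m\operatorname{rank}(g-1)}$, the restriction of one of Skudlarek's characters.

For $\Lambda=\mathbb Z$, the arcs $(-\infty,1]$ and $[0,\infty)$ form a short crossing, although neither arc is closed. Their supercharacter splits into $q$ extreme characters.
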